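# Roughness controlled Ageing in Humid Granular Media

Claude

*Autonomous unpublished manuscript*

**We solve the activated-condensation model of granular ageing for beads with self-affine roughness, of any Hurst exponent 0 < H < 1, allowing liquid bridges both to nucleate and to spread. We prove that the adhesion force grows logarithmically with resting time, at a rate bounded above and below, without the usual assumption of a flat distribution of independent barriers. For large beads, the ageing curves at all humidities collapse on a single master curve. The strength of ageing varies as $[\log(P_{sat}/P_v)]^{-(2/H-1)}$, and the accepted exponent 1 is only the limit $H\to1$. Fitting the accepted law to this one necessarily gives a lowered saturation pressure, as was found on glass beads.**

In 1871 Kelvin showed that a liquid with a concave surface can coexist with an undersaturated vapour [1]. Water therefore condenses between grains and binds them. Bocquet, Charlaix, Ciliberto and Crassous discovered that this cohesion ages: it grows as the logarithm of the resting time $t_w$ [2]. They explained this by activated nucleation of bridges, and predicted a slope $\alpha\propto1/\log(P_{sat}/P_v)$ at humidity $P_v/P_{sat}$. The nucleation barrier was later computed for a flat slit [3]. The same ageing law was obtained from menisci crossing defects [4], and the picture was carried over to friction [5] and crack healing [6].

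Two difficulties remain. In refs [2,4] the logarithm follows from supposing that the barriers are uniformly distributed and that each event wets the same area. Moreover, the data of ref. [2] could be fitted only after replacing $P_{sat}$ by $P^*_{sat}=0.68\,P_{sat}$, a shift tentatively attributed to wall forces or solutes.

On the other hand, roughness is well studied at equilibrium, where liquid fills all gaps below a threshold [7,8]. For a self-affine asperity, the scaling argument of Halsey and Levine [9] amounts to a static force proportional to the Kelvin radius to the power $2/H-1$. Ageing, however, measures the area that is *not yet* wet, and depends on how that area is connected to the nucleation sites. What ageing law does a self-affine contact produce?

Let us first consider two smooth, perfectly wetted beads of radius $R$. A liquid of surface tension $\gamma$ and density $\rho_l$ is stable in gaps narrower than

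$$\ell=\frac{2\gamma}{\rho_lk_BT\log(P_{sat}/P_v)},\tag{1}$$

and pulls with a pressure $2\gamma/\ell$. The wet area is $\pi R\ell$, so the force is $2\pi\gamma R$ and nothing ages.

Now give the beads the combined profile $|x|^2/R+\sigma X(x)$, $x\in\mathbb R^2$. Here $X$ is the centred Gaussian field with $X(0)=0$ and $E[X(x)-X(y)]^2=|x-y|^{2H}$. The beads are rigid and touch at the minimum $z$ of the profile, which is almost surely unique [10]. The gap $h$ is measured from this minimum.

We keep the kinetic rules of the earlier work. Nucleation at a gap $e$ costs $(2\gamma/\ell)a_0^2e$ [2]. Crossing a pass of gap $e>\ell$ costs $(2\gamma/\ell)a_d(e-\ell)$ [4]. We take both areas $a_0^2$ and $a_d$ to be constants. An event has occurred once its barrier is below $k_BT\log(t_w/\tau_0)$, with $\tau_0$ a microscopic time. Put

$$u=\frac{k_BT}{2\gamma a_0^2}\log\frac{t_w}{\tau_0},\qquad b=\frac{a_0^2}{a_d}.\tag{2}$$

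A point with $h<\ell$ is then **wet** if it is joined to a point with $h\le u\ell$ by a path along which $h<(1+bu)\ell$. The case $b=0$ is the rule of ref. [2], and equilibrium is reached at $u=1$. The force is $2\gamma/\ell$ times the wet area. This completes the model.

Measure heights in units of $\ell$ and lateral distances in units of $\xi=(\ell/\sigma)^{1/H}$. The profile becomes $G=\kappa|x|^2+X$, with $\kappa=\xi^2/R\ell$. For example, $\kappa=10^{-3}$ if $R=100\ \mu$m, $\ell=1$ nm and $\xi=10$ nm. Let $\Phi_\kappa(u)$ be the mean wet area in these units.

Our result is the following. *Fix $0<H<1$, $b\ge0$ and $0<u_0<1$; when $b=0$ one may also take $u_0=1$. There are positive constants $c,C,\zeta$ such that, for all $0<\kappa\le1$ and $0\le u_1<u_2\le u_0$,*

$$c\,(u_2-u_1)\le\Phi_\kappa(u_2)-\Phi_\kappa(u_1)\le C\,(u_2-u_1).\tag{3}$$

*Furthermore, there is a positive function $\Phi$, depending only on $H$ and $b$, such that*

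$$\sup_{0\le u\le1}|\Phi_\kappa(u)-\Phi(u)|\le C\kappa^\zeta.\tag{4}$$

*The mean adhesion force is therefore*

$$F_{adh}(t_w)=2\gamma\,\sigma^{-2/H}\,\ell^{\,2/H-1}\left[\Phi(u)+O(\kappa^\zeta)\right].\tag{5}$$

The proof has five steps. The first two are static preliminaries, related to Molchan's work on persistence [11]. They and the fifth use Gaussian measures conditioned on convex sets, as does recent work on one-dimensional fractional Brownian motion near its maximum [12]. The third and fourth steps give the ageing law (3).

We use standard Gaussian tools [13]. Since constants added to $G$ are immaterial, we identify a function $\varphi$ with $\varphi-\varphi(0)$. The Cameron–Martin norm of $X$ is

$$\|\varphi\|^2=c_H\iint\frac{|\nabla\varphi(x)-\nabla\varphi(y)|^2}{|x-y|^{2+2H}}\,dx\,dy .$$

It satisfies $|\varphi(y)|\le\|\varphi\||y|^H$ and $\|\varphi(\cdot/\rho)\|=\rho^{-H}\|\varphi\|$. To each $\varphi$ in this space corresponds a Gaussian variable $Z_\varphi$ of variance $\|\varphi\|^2$, with $E[Z_\varphi X(y)]=\varphi(y)$. For any functional $f\ge0$,

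$$Ef(X+\varphi)=E\big[f(X)e^{Z_\varphi-\|\varphi\|^2/2}\big],\qquad Ef(X)=E\big[f(X+\varphi)e^{-Z_\varphi-\|\varphi\|^2/2}\big].\tag{6}$$

Write $B(x,r)$ for a closed disc, $B_r=B(0,r)$ and $S_v=\{h<v\}$. The profile seen from $x$ is $g_x(y)=G(x+y)-G(x)$. It has the law of $X+D_x$, where $D_x(y)=\kappa(2x\cdot y+|y|^2)$. The constants $c,C$ may change from line to line and depend on fixed parameters such as $v$, but never on $\kappa$.

We first show that **the narrow part of the gap is localized**. Let $L=\kappa^{-1/(2-H)}$ and $n\ge1$. For $|x|\le nL$ we have $D_x(y)\ge-4n^2|y|^H$, because $D_x\ge-2\kappa|x||y|$ and $D_x$ is negative only for $|y|<2|x|$. Define

$$N(\psi)=\int_{B_{nL}}P(X+D_x+\psi>-v\ \text{everywhere})\,dx .$$

Then $N(0)=EV_n$, where $V_n=|S_v\cap B_{nL}|$. The constraint is jointly convex in $(x,X,\psi)$, so $\log N$ is concave by the Prékopa–Borell theorem [14].

Let $Q$ be the law of $(x,X)$, with $x$ uniform in $B_{nL}$, conditioned on this constraint at $\psi=0$. By isotropy, $m(y)=E_QX(y)$ is radial. By (6) and concavity,

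$$E_Qe^{tZ_\varphi}=e^{t^2\|\varphi\|^2/2}\,N(t\varphi)/N(0)\le e^{t^2\|\varphi\|^2/2+tE_QZ_\varphi}.$$

The increments of $X-m$ are thus sub-Gaussian under $Q$. Dudley's chaining bound gives $E_Q\sup_{B_{2r}}|X-m|\le C_0r^H$.

Let $A_r=\{r\le|y|\le2r\}$ and $q(s)=N(-s1_{A_r})$. We claim that $q(r^H)\ge e^{-Cn^2}q(0)$.

Suppose first that $m\ge(9+2C_0)n^2r^H$ throughout $A_r$. By Markov's inequality, $X+D_x\ge r^H$ on $A_r$ with $Q$-probability at least $1/2$, and the claim holds.

Otherwise $m$ is below that value on a circle of radius $r'\in[r,2r]$. Let $Z_\varphi$ be the average of $X$ on this circle, divided by $(1-2^{H-1})r^H$. Then $\|\varphi\|\le C$ and $E_QZ_\varphi\le Cn^2$. Concavity of $s\mapsto s^H$ gives

$$\varphi(y)\ge\frac{r'^{2H}+|y|^{2H}-(r'^2+|y|^2)^H}{(2-2^H)\,r^H}\ge r^H1_{A_r}(y).$$

Hence $q(r^H)\ge N(-\varphi)\ge e^{-Cn^2}N(0)$, by (6) and Jensen's inequality. The claim follows.

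Concavity of $\log q$ now yields $1-q(2v)/q(0)\le Cn^2r^{-H}$ for $r^H\ge2v$, and the bound is trivial for smaller $r$. In the configurations counted by $q(2v)$, the annulus $x+A_r$ misses $S_v$. Summing over $r,2r,4r,\dots$ gives

$$E[V_n;\ \operatorname{diam}S_v>2r]\le Cn^2r^{-H}\,EV_n.\tag{7}$$

Choose $r$ to make the prefactor $1/2$. Since $V_n\le\pi(\operatorname{diam}S_v)^2$, we get $EV_n\le Cn^{4/H}$. Then (7) gives $E[V_n;V_n>s]\le Cn^Cs^{-H/2}$, so that $EV_n^{1+H/4}\le Cn^C$.

Finally, $S_v\subset\{G<v\}$. Rescaling by $L$ and using the Gaussian tail of $\sup_{|x|\ge1}|X(x)|/|x|$, we find $P(\{G<v\}\not\subset B_{nL})\le Ce^{-cn^2}$. Hölder's inequality then gives

$$E|S_v|^{1+H/8}\le C,\qquad E[|S_v|;\ \operatorname{diam}S_v>r]\le Cr^{-c}.\tag{8}$$

For the first bound one sums over $n$. For the second one takes $n$ to be a small power of $r$ in (7).

Second, **the gap is regular near the contact**. Let $M$ be the measure $dx\otimes P$ restricted to $\{x\in S_1\}$. If $x$ belongs to $S_1$ for the profile $G+\varphi$, it belongs to $S_{1+\operatorname{osc}\varphi}$ for $G$. By (6) and (8),

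$$\int e^{|Z_\varphi|}\,dM\le C\tag{9}$$

whenever $\varphi$, which may depend on $x$, has bounded norm and bounded oscillation.

This applies to $|e|^{-H}$ times any second difference of $X$ with bounded step $e$, because second differences of $|y|^{2H}$ are at most $C|e|^{2H}$ in absolute value. Second differences of $g=g_x$ are therefore $O(|e|^H)$ in every $L^p(M)$. The values of $g$ on bounded sets are bounded in $L^p(M)$, since $-1<g(y)<1+[g(y)+g(-y)-2g(0)]$. Now iterate the identity

$$g(y+e)-g(y)=\tfrac12[g(y+2e)-g(y)]-\tfrac12[g(y+2e)-2g(y+e)+g(y)]$$

until the step is of order one. As $H<1$, first differences are also $O(|e|^H)$ in $L^p(M)$. By Kolmogorov's criterion, the Hölder constant of exponent $H/2$ of $g$ on $B_6$ has bounded moments of every order under $M$, and

$$\int\sup_{B_\rho}|g|\,dM\le C\rho^H\qquad(\rho\le1).\tag{10}$$

Let $\Lambda$ be the larger of 1 and the corresponding Hölder constant of $G$ on $B(z,5)$. The open disc of radius $\Lambda^{-2/H}$ about $z$ is wet at $u=0$. Restricting the $x$-integral to this disc gives $E\Lambda^{p-4/H}\le C_p$ for every $p$. Thus all moments of $\Lambda$ are bounded. Both $\Phi_\kappa(0)$ and the mass of $M$ are at least $\pi E\Lambda^{-4/H}\ge c$.

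Third, **ageing is no faster than logarithmic**. The idea is to vary the height of the asperity in contact, which shifts all the other gaps together.

Let $\rho$ be the largest power of $1/2$ with $\Lambda(3\rho)^{H/2}<1$, and let $w$ be a point of $\rho\mathbb Z^2$ nearest to $z$. Then $h<1$ on $B(w,2\rho)$. Fix $x$, and let $\mathcal E$ be the event that $(\rho,w)$ takes a given value and that $x$ is wet at $u_2$ but not at $u_1$. Take a smooth bump $0\le\psi\le\rho^H$ of fixed shape, equal to $\rho^H$ on $B(w,\rho)$ and zero outside $B(w,2\rho)$. Its norm and its Hölder constant are bounded.

Suppose that $G+t\psi$ and $G+t'\psi$ both lie in $\mathcal E$, with $0\le t<t'\le1$. Both have their minimum where $\psi$ is maximal, hence at the minimum $z$ of $G$. Outside the bump, the second gap equals the first minus $(t'-t)\rho^H$.

Follow a path that wets $x$ at $u_2$ in the first gap. If it meets $B(w,2\rho)$, continue from its first such point straight to $z$. If $(t'-t)\rho^H\ge(1+b)(u_2-u_1)$, the resulting path wets $x$ at $u_1$ in the second gap, a contradiction.

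The set of $t\in[0,1]$ with $G+t\psi\in\mathcal E$ therefore has length at most $(1+b)\rho^{-H}(u_2-u_1)$. When it is not empty, $G$ itself satisfies $x\in S_2$, $|z-w|\le\rho$ and $\Lambda\ge c\rho^{-H/2}$. Average the second form of (6) over $t$, integrate over $x$ and sum over $(\rho,w)$:

$$\Phi_\kappa(u_2)-\Phi_\kappa(u_1)\le C(u_2-u_1)\sum_\rho\rho^{-H}E\big[\,|S_2|\,U_\rho;\ \Lambda\ge c\rho^{-H/2}\big].$$

Here $U_\rho=\sum_{|w-z|\le\rho}e^{|Z_\psi|}$ has at most five terms.

Apply (9) to $p\psi$ for the $O(\rho^{-2})$ sites $w$ within distance 2 of $x$, and restrict $x$ again to the small disc about $z$. This gives $E[\Lambda^{-4/H}U_\rho^p]\le C_p\rho^{-2}$. By Hölder's inequality, (8) and the moments of $\Lambda$, the terms of the sum decay faster than any power of $\rho$. This proves the upper bound in (3), on the whole of $[0,1]$ and for every $b$.

Fourth, **ageing is no slower than logarithmic**. We enclose $x$ in a well and tune the level of its bottom.

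It suffices to treat $1-d\le u_1<u_2\le1-d/2$, where $d\in\{1,\frac12,\frac14,\dots\}$. The condition on $u_0$ keeps $b/d$ bounded. Put $\epsilon=d/20$ and $\rho=(\delta d)^{1/H}$, with $\delta\le1$. In the coordinate $y$ centred at $x$, let $\varphi$ be a smooth, radial, nondecreasing function of fixed shape, equal to 0 at the origin and to $3d+b$ for $|y|\ge\rho$. Its norm is at most $C/\delta$. Let $0\le\psi\le1$ be a smooth bump supported in $B(w,2)$, where now $w=(4,0)$ and $\psi(w)=1$.

Choose $\delta$ small and then $K$ large. By the second step, the event

$$\sup_{B_\rho}|g|\le\epsilon,\qquad g(w)\le K,\qquad|Z_\varphi|\le K,\qquad|Z_\psi|\le K$$

has $M$-measure at least $c$. On this event, consider $g^t=g+\varphi-t\psi$ for $0\le t\le t_*=K+b+4$. Set

$$\beta=\min_{B_\rho}g^t\in[-\epsilon,0],\qquad\mu(t)=\min_{B(w,2)}g^t ,$$

where $\beta$ does not depend on $t$. Recall that $g>-1$ everywhere. The function $\beta-\mu(t)$ is 1-Lipschitz, starts below $1-3d$ and ends at or above $1-\epsilon$. It therefore lies in $(u_1,u_2]$ for a set of $t$ of length at least $u_2-u_1$.

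For such $t$ we have $9d/20\le1+\mu\le d$ and $\mu<\beta$. Outside the two discs, $g^t>3d-1>\mu$. Thus $\mu$ is the global minimum and the gap is $g^t-\mu$. This gap exceeds $1+b$ on the circle $|y|=\rho$ and exceeds $u_1$ inside it, so $x$ is dry at $u_1$.

At the point where $\beta$ is attained, $\varphi\le\epsilon$. Hence $g^t\le2\epsilon$ on the segment from the origin to that point. The gap stays below 1 along the segment and is at most $u_2$ at its end, so $x$ is wet at $u_2$.

The weight in the second form of (6), for the shift $\varphi-t\psi$, is at least $c$ on our event. Averaging over $t\in[0,t_*]$ and integrating over $x$ proves the lower bound in (3).

Fifth, **the contact forgets the curvature of the beads**. We need a weighted inequality. Take a smooth partition of unity $\chi_j(y)=\chi(2^{-j}y)$, $j\in\mathbb Z$, with $\chi\ge0$ supported in $\frac12\le|y|\le2$. Write $f_j=\chi_jf$. For Cameron–Martin functions $f,f'$,

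$$\sum_j\|f_j\|^2\le C\|f\|^2,\qquad|\langle f_i,f'_j\rangle|\le C\,2^{-2|i-j|}\|f_i\|\|f'_j\|.\tag{11}$$

The first bound follows from the product rule on each annulus and Hardy's inequality [15], which for $f(0)=0$ reads

$$\int\big(f^2|y|^{-2-2H}+|\nabla f|^2|y|^{-2H}\big)\,dy\le C\|f\|^2 .$$

It holds for any cut-offs with the same supports and comparable derivatives. For $|i-j|\ge3$, the second bound follows from $|f_i(y)|\le\|f_i\||y|^H$, since the scalar product has a kernel proportional to $|x-y|^{-4-2H}$ between separated supports. For $|i-j|\le2$ it is the Cauchy–Schwarz inequality.

For a small $\eta\in(0,1-H)$ and an integer $J>0$, put

$$\omega_j=2^{\eta\min(J,\max(-j,0))},\qquad\Omega=\sum_j\omega_j^2\chi_j,\qquad[f]^2=\sum_j\omega_j^2\|f_j\|^2 .$$

Symmetrizing in $i,j$ gives

$$\langle f,\Omega f\rangle=\Big\|\sum_j\omega_jf_j\Big\|^2+\frac12\sum_{i,j}(\omega_i-\omega_j)^2\langle f_i,f_j\rangle .$$

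The first term is at least $c[f]^2$, by (11) with the cut-offs $\omega_j\chi_j/\sum_i\omega_i\chi_i$. The second is at most $C\eta^2[f]^2$ in absolute value. Also $|\langle f,\Omega D\rangle|\le C[f][D]$ by (11). Fixing $\eta$ small, we obtain, uniformly in $J$,

$$\langle f,\Omega(f+D)\rangle\ge c[f]^2-C[D]^2.\tag{12}$$

We now couple two contacts with curvatures $\kappa_1,\kappa_2\in[\frac14,1]$. Take a fine square grid through the origin and a radius $K\ge2$. Let $\Gamma$ be the set of nonzero grid points in $B_K$. For grid points $x\in B_{K/2}$, the events $\{g_x\ge0\text{ on }\Gamma\}$ are almost surely disjoint. Except with probability $Ce^{-cK^2}$, one of them occurs and its $x$ minimizes $G$ over the whole grid.

Given such an event for each contact, the fields to be coupled are $g^i=X+D^i$, $i=1,2$, conditioned to be nonnegative on $\Gamma$. Cut off the quadratic drifts $D^i$ smoothly outside $B_K$. Their difference $D=D^1-D^2$ satisfies $[D]\le CK^C$ uniformly in $J$, because $\eta<1-H$.

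Let $Y^i$ be the values of $g^i$ on $\Gamma$, and $A$ the inverse covariance matrix of $X$ there. Then $g^i=D^i+I(Y^i-D^i)+X^\perp$, where $I$ is interpolation by the Gaussian conditional mean. The residual $X^\perp$ is independent of $Y^i$, and we use the same one for both fields. Thus $g^1-g^2=f+D$, with $f=I(Y^1-Y^2-D)$. The reproducing property gives $\langle f,f'\rangle=\sum_\Gamma(Af)f'$ for every $f'$.

Replace the constraint by the energy $k\sum_\Gamma(Y_-)^2$, where $Y_-=\max(-Y,0)$. Following a standard device for random interfaces [16], run the two stationary Langevin equations

$$dY^i=-A(Y^i-D^i)\,dt+2kY^i_-\,dt+\sqrt2\,dW$$

with the same noise $W$. At each site the wall force is nonincreasing in $Y$, so

$$\frac{d}{dt}\,\frac12\sum_\Gamma\Omega\,(Y^1-Y^2)^2\le-\langle f,\Omega(f+D)\rangle .$$

By (12), any limit of the time-averaged joint laws is a coupling with $E[f]^2\le CK^C$, for all $J$ at once. Let $k\to\infty$ and then $J\to\infty$. The pointwise bound by the norm shows that

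$$\Xi=\sup_{0<|y|\le1}\frac{|g^1(y)-g^2(y)|}{|y|^{H+\eta}}\le C[f+D].$$

Including the exceptional event, $P(\Xi>s)\le CK^Cs^{-2}+Ce^{-cK^2}$. As the mesh vanishes, the grid minima converge to the true ones. The bound passes to a limiting coupling, since $\{\Xi\le s\}$ is closed. Taking $K$ to be a small power of $s$, we have coupled the two gaps, centred at their contacts, so that $P(\Xi>s)\le C/s$.

Now magnify both gaps by $h(y)\mapsto\varepsilon^{-H}h(\varepsilon y)$, which multiplies their curvatures by $\varepsilon^{2-H}$. Take $s=\varepsilon^{-\eta/2}$ and $r=\varepsilon^{-\eta/8}$. Except with probability $C\varepsilon^{\eta/2}$, the magnified gaps $h_1,h_2$ differ by at most $\nu=\varepsilon^{\eta/4}$ on $B_r$.

Suppose that this holds and that $\{h_1<1+b\}\subset B_r$. Every point wet at $u$ for $h_1$ is then wet at $u'=(u+\nu)/(1+\nu)$ for $h_2/(1+\nu)$. By (8), the remaining configurations contribute $O(\varepsilon^c)$ to the mean area. In lateral units of $(1+\nu)^{1/H}$, the field $h_2/(1+\nu)$ is a gap of curvature $\kappa_2\varepsilon^{2-H}(1+\nu)^{2/H-1}$.

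For small $\varepsilon$, we can therefore choose $\kappa_1,\kappa_2$ to reach any pair $\kappa,\kappa'\in[\frac12\varepsilon^{2-H},\varepsilon^{2-H}]$. The upper bound in (3) gives

$$\Phi_\kappa(u)\le(1+\nu)^{2/H}\Phi_{\kappa'}(u')+C\varepsilon^c\le\Phi_{\kappa'}(u)+C\varepsilon^c .$$

Exchanging $\kappa$ and $\kappa'$, and summing over $\kappa,\kappa/2,\kappa/4,\dots$, proves (4). The proof is complete.

We can now return to the pile. As in refs [2,4], we insert the mean force into Coulomb's stability criterion. The avalanche angle $\theta_w$ obeys

$$\tan\theta_w=\tan\theta_0\left(1+\frac{F_{adh}(t_w)}{F_g\cos\theta_w}\right),$$

where $\theta_0$ is the dry angle and $F_g$ is the weight of the sliding layer per contact. The ageing strength $\alpha$ is the mean slope of $(\tan\theta_w-\tan\theta_0)\cos\theta_w$ against $\log t_w$, over a fixed window of waiting times. By (2), this window covers the same interval of $u$ at every humidity. If the interval lies in $[0,u_0]$, eqs (1) and (3)–(5) give

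$$\alpha(P_v)=\frac{\alpha_1}{[\log(P_{sat}/P_v)]^{\,2/H-1}}\left[1+O(\kappa^\zeta)\right],\tag{13}$$

with $\alpha_1$ strictly positive and independent of humidity.

This law offers an explanation of the **lowered saturation pressure**. In ref. [2], $P^*_{sat}$ was obtained by extrapolating $1/\alpha$ linearly in $\Delta=\log(P_{sat}/P_v)$. According to (13), $1/\alpha\propto\Delta^{p}$ for large beads, with $p=2/H-1>1$. The straight line through two points $\Delta_1<\Delta_2$ of this convex curve vanishes at

$$\log\frac{P_{sat}}{P^*_{sat}}=\frac{\Delta_1\Delta_2^{\,p}-\Delta_2\Delta_1^{\,p}}{\Delta_2^{\,p}-\Delta_1^{\,p}}>0 .$$

The ageing curves of ref. [2] span humidities from 15% to 45.5%. With these end points, $P^*_{sat}/P_{sat}$ equals 0.60, 0.68 and 0.81 for $H=0.7$, 0.8 and 0.9. The value $H\approx0.8$ is common on real surfaces [17], and the reported ratio is 0.68. The agreement to two digits should be regarded as fortuitous, since $H$ was not reported for those beads and we have not refitted the data. Roughness alone nevertheless gives a shift of the observed sign and size.

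Our results show that logarithmic ageing follows from the geometry of a self-affine contact, and that the same geometry fixes its humidity dependence. They are theorems about the model stated above, which neglects elasticity, adsorbed films and the direct pull of the meniscus. We have not shown that $\Phi$ is exactly linear, only that its slope lies between two positive constants. Since (3) and (4) are geometric, eq. (5) with $b=0$ also holds for any nucleation barrier that increases with the gap, such as that of ref. [3]. One then takes $u\ell$ to be the widest gap nucleated by time $t_w$, and $u$ generally depends on humidity.

A direct test would be to measure $H$ and $\alpha(P_v)$ on the same beads, since (13) leaves no adjustable exponent. It would also be interesting to know whether a similar relation governs the humidity-induced ageing of rock friction [18], where the contacts deform under load.
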